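\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{framed}
\usepackage{fullpage}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Tpre}{\mathcal{T}^{\mathrm{pre}}}
\newcommand{\Tsuf}{\mathcal{T}^{\mathrm{suf}}}
\newcommand{\alg}{\textbf{ApproxTopVector}}
\newcommand{\sk}{\textsc{TreeSketch}}

\begin{document}
\title{How to Find the Top Eigenvector on Streams and Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In streaming principal component analysis we read vectors of dimension $d$ in an arbitrary order and must approximate the top eigenvector of their covariance matrix. Price and Xun (FOCS 2024) asked how large the ratio $R$ of the top two eigenvalues must be for this to be possible in near-linear memory. The best bound we know of is that $R=O(\log^2 d)$ suffices. For constant accuracy, even a constant ratio had not been ruled out.

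We show that the answer is $R=(\log d)^{1+o(1)}$. We give a near-linear-memory algorithm with error $O(1/R)$ that works once $R$ is of order $\log d\,(\log\log d)^2$. It does so even on {\em sliding windows}, with no assumption on the expired data. We also prove that for $R=O(\log d)$, any constant correlation with the top eigenvector requires $d^2/2^{O(R)}$ bits, even if nothing ever expires.

The algorithm follows the semi-smooth approach that Braverman, Gelles and Ostrovsky introduced for $L_2$-heavy hitters. It cuts the stream into buckets according to a measurable $L_2$ norm, which controls a quantity that cannot be measured.
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em row stream} is a sequence $a_1,a_2,\ldots$ of vectors in $\mathbb{Z}^d$, with entries of absolute value at most $\Delta$, that is fixed in advance and read once. In the {\em sliding window model} a query refers to the set $W$ of the $N$ most recent rows. We call these rows {\em active} and the older ones {\em expired}. A stream of at most $N$ rows gives the usual insertion-only model.

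Let $\Sigma_W=\sum_{a\in W}aa^T$, let $\lambda_1\ge\lambda_2$ be its two largest eigenvalues, and let $v$ be a unit eigenvector for $\lambda_1$. Finding $v$ is the basic task of principal component analysis (PCA). It is also the basis-free form of finding a heavy hitter: when the rows are standard basis vectors, $\Sigma_W$ lists their frequencies and $v$ is the most frequent one. The matrix has $d^2$ entries while the answer has only $d$, so the goal is memory near-linear in $d$.

The difficulty depends on the sense in which $v$ is heavy. Consider $\Sigma_W=I+(R-1)vv^T$ with $R=\polylog d$. The direction $v$ outweighs every orthogonal direction by a factor of $R$, yet it holds only about an $R/d$ fraction of the trace. A sketch whose error is proportional to the trace needs about $d^2/R$ numbers to notice it. We therefore work with a purely spectral promise.

\begin{definition}[$(R,\epsilon)$-approximation of the top eigenvector]\label{def:pca}
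Given that $\lambda_1>0$ and $\lambda_1\ge R\lambda_2$, output a nonzero vector $u$ with $\sin^2(u,v)\le\epsilon$.
\end{definition}

Price and Xun~\cite{PX24} asked for which $R$ this can be done in near-linear memory. They showed that in the insertion-only model a variant of Oja's algorithm achieves $\epsilon=O(\log d/R)$ once $R$ is of order $\log N\log d$. Kacham and Woodruff~\cite{KW24} lowered the requirement to $\log^2 d$. The insertion-only lower bounds of both papers concern high accuracy, and leave open whether a large constant $R$ suffices for, say, $\epsilon=0.1$.

\medskip\noindent\textbf{Our Results.}
We determine the required ratio up to a factor of $O((\log\log d)^2)$, in both models.

\begin{theorem}\label{thm:main}
There are a constant $C$ and a randomized sliding window algorithm with the following property for $d\ge16$. At any fixed time at which $\lambda_1>0$ and $\lambda_1\ge C\log d\,(\log\log d)^2\,\lambda_2$, with probability at least $1-1/d$ it outputs a vector $u$ with
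\[
\sin^2(u,v)\le 8\lambda_2/\lambda_1+d^{-10}\ .
\]
Its memory in bits and its time per row are $d\cdot\polylog(dN\Delta)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $d$ and $2\le R\le c\log d$. Any insertion-only algorithm that outputs an $(R,0.99)$-approximation with probability at least $0.1$ uses $d^2/2^{O(R)}$ bits. This holds already for streams of at most $d$ rows with $\Delta=d^4$.
\end{theorem}

Thus memory $d^{2-\Omega(1)}$ requires $R=\Omega(\log d)$, while a slightly larger ratio allows near-linear memory. In the insertion-only model, Theorem~\ref{thm:main} improves both the ratio and the error of the earlier algorithms for arbitrary order. On sliding windows we know of no earlier near-linear-memory algorithm for any polylogarithmic ratio. We do not close the remaining $(\log\log d)^2$ gap.

\smallskip\noindent\textbf{A Broader Perspective.}
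Braverman, Gelles and Ostrovsky~\cite{BGO14} find heavy hitters in a window by a method they call {\em semi-smooth}. They partition the stream according to a well-behaved proxy, the $L_2$ norm, and show that the resulting buckets also suit the quantity they want. We apply this principle to the {\em signal} $\mu(J)=\sum_{a\in J}\langle a,v\rangle^2$ of an interval $J$. If we could cut the window into $\log d$ buckets whose signal is a large multiple of $\lambda_2$, then one step of the power method per bucket would find $v$. The signal depends on $v$, so we need a proxy for it.

We build the proxy in three steps. First, the trace cuts the stream into {\em cells}, of which the window contains $O(d)$. Second, we run the power method on many groupings of the cells at once, superposed with independent random coefficients. A noncommutative maximal inequality shows that in Frobenius norm the noise in this superposition grows only by a constant factor per step. Third, when the signal overtakes the noise, the superposition provides a Frobenius norm $g(J)$ that can be sketched and is within a constant factor of $\mu(J)$ on later buckets. The growth of the superposition also tells us when to restart, which removes the influence of expired rows.

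\bigskip
\noindent\textbf{Previous Works.}
\vspace{-2ex}
\paragraph{Streaming PCA.}
Oja's algorithm~\cite{Oja82} and the block power method~\cite{MCJ13,HP14} were first analyzed for independent samples. The closest works to ours are~\cite{PX24,KW24}. Besides the results above, the former shows that mergeable summaries of near-linear size need $R=\tilde\Omega(\sqrt d)$, and the latter shows that $R=O(\log d)$ suffices for random order. The observation that large growth certifies a good direction is due to Price and Xun, and we use a version of it twice. Simchowitz, El Alaoui and Recht~\cite{SER18} proved a logarithmic lower bound on the number of rounds of matrix-vector queries needed for PCA. We share their plan of showing that knowledge of $v$ grows by a bounded factor per round, but we allow arbitrary computation.

\paragraph{Sliding windows.}
The method of~\cite{BGO14} builds on the smooth histograms of Braverman and Ostrovsky~\cite{BO07}. Sliding window versions of Frequent Directions~\cite{Lib13,WLL16} and of low-rank approximation~\cite{BDM20} measure their error in terms of the sum of the eigenvalues, or of its tail. In near-linear memory they do not handle the example above.

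\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the {\em Frobenius} norm, and $\|\cdot\|_\op$ for the operator norm. For symmetric matrices, $\langle X,Z\rangle=\tr(XZ)$, and $X\preceq Z$ means that $Z-X$ is positive semidefinite (PSD). Recall that $0\preceq X\preceq Z$ implies $\|X\|\le\|Z\|\le\tr Z$, and that for PSD $X$,
\begin{equation}\label{eq:split}
(E+F)X(E+F)^T\preceq 2EXE^T+2FXF^T\ .
\end{equation}
For a set $J$ of rows, $A_J$ is the matrix with these rows and $\Sigma_J=A_J^TA_J$.

\subsection{Signal and noise}
Let $\Pi=I-vv^T$, and decompose
\[
A_J=s_Jv^T+B_J,\qquad s_J=A_Jv,\qquad B_J=A_J\Pi\ .
\]
The signal $\mu(J)=|s_J|^2$ is additive, and $\mu(W)=\lambda_1$. For $J\subseteq W$ we have $\|B_J\|_\op^2\le\lambda_2$ and $A_JA_J^T=s_Js_J^T+B_JB_J^T$. In particular, the top two eigenvalues of $\Sigma_J$ are at most $\mu(J)+\lambda_2$ and $\lambda_2$.

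\begin{lemma}\label{lem:score}
Let $J\subseteq W$ and $z^T\Sigma_Jz>0$. Then $\sin^2(\Sigma_Jz,v)\le\lambda_2/\rho$, where $\rho=|\Sigma_Jz|^2/z^T\Sigma_Jz$ is called the {\em score} of $(J,z)$.
\end{lemma}
\begin{proof}
$|\Pi\Sigma_Jz|^2=|B_J^TA_Jz|^2\le\lambda_2\,z^T\Sigma_Jz$. \qed
\end{proof}

Define the cone $\mathcal C=\{z:|\Pi z|\le\langle z,v\rangle\}$.

\begin{lemma}\label{lem:cone}
Let $J\subseteq W$ have $\mu=\mu(J)\ge16\lambda_2$, let $z\in\mathcal C$, and put $z_1=\langle z,v\rangle$. Then
\[
\langle\Sigma_Jz,v\rangle\ge\tfrac34\mu z_1,\qquad
|\Pi\Sigma_Jz|\le\tfrac5{16}\mu z_1,\qquad
z^T\Sigma_Jz\ge\tfrac9{32}\mu|z|^2\ .
\]
In particular, $\Sigma_Jz\in\mathcal C$.
\end{lemma}
\begin{proof}
We have $A_Jz=z_1s_J+e$ with $|e|\le\sqrt{\lambda_2}\,z_1\le\frac14\sqrt\mu\,z_1$. The three quantities are $\langle s_J,A_Jz\rangle$, $|B_J^TA_Jz|$ and $|A_Jz|^2$. For the last one use also $|z|^2\le2z_1^2$. \qed
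\end{proof}

\section{A Semi-Smooth Estimation of the Top Eigenvector}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. For an integer $q\ge0$ put
\[
h=2^q,\quad n=2^h,\quad x=2^{20}(q+1),\quad \beta=40(q+1)x,\quad M=6\beta h,\quad \tau=(x/4)^{2h},
\]
and fix the least $q$ for which $n\ge4(d+M)$. Then $32\le h=O(\log d)$ and $M=O(\log d\,(\log\log d)^2)$. We assume throughout that $\lambda_1\ge2M\lambda_2$.

We run one instance of the algorithm for every power of two $\theta\in[1/(2M),Nd\Delta^2]$. The instance divides each row by $\sqrt\theta$, and discards it if it is zero or its squared norm exceeds $2M$. It cuts the remaining stream into {\em cells} of trace exactly~$1$. When necessary, it splits a row $a$ into rows $\sqrt{\alpha_i}\,a$ with $\sum\alpha_i=1$, which does not change $\Sigma_W$. A cell is active if all its rows are.

Since $1\le\lambda_1\le Nd\Delta^2$, there is an instance in whose units
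\begin{equation}\label{eq:scale}
M\le\lambda_1<2M\qquad\text{and}\qquad\lambda_2\le1\ .
\end{equation}
This instance discards no active row, and it has at most $2M+d\le n/2$ complete active cells. Until the last step of the proof we consider only this instance, in its own units.

\subsection{A proxy for the signal}\label{sec:proxy}
Consider consecutive cells numbered $1,\ldots,n$; cells that have not arrived are regarded as empty. Let $A$ be the matrix of their rows and $G=AA^T$. For a set $J$ of cells, $P_J$ is the coordinate projection onto their rows, and $X[J]=P_JXP_J$. We abbreviate $X[\{1,\ldots,t-1\}]$ to $X[{<t}]$.

Let $\mathcal T$ be an ordered binary tree whose leaves are the cells. We identify a node with its interval of leaves, and write $c^-,c^+$ for the left and right children of an internal node $c$. For a symmetric matrix $H$ define
\[
\Phi_H(X)=\sum_c P_{c^+}H\,X[c^-]\,HP_{c^+}\ .
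\]
This is the covariance that results when each $c^-$ passes a vector to $c^+$ through $H$, with an independent random sign for each $c$. Put $X_0=G$, $X_{k+1}=\Phi_G(X_k)$, and
\begin{equation}\label{eq:proxy}
f_k(t)=\big\|X_k[{<t}]\big\|,\qquad U_k(t)=\sum_{c\,:\,t\in c^+}A^TX_k[c^-]A\ .
\end{equation}
The matrices $X_k$ and $U_k(t)$ are PSD. The sets $c^-$ in the last sum partition $\{1,\ldots,t-1\}$. By induction on $k$, both $X_k[{<t}]$ and $U_k(t)$ depend only on the cells before $t$.

We use $2(q+1)$ trees. For $\ell\in\{1,2,4,\ldots,h\}$, take the complete $2^\ell$-ary tree on the cells. At each node, with children $C_1,\ldots,C_{2^\ell}$, add all the prefixes $C_1\cup\dots\cup C_j$ as nodes. This gives a binary tree $\Tpre_\ell$. Adding all the suffixes instead gives $\Tsuf_\ell$.

For these trees the quantities~\eqref{eq:proxy} can be sketched, as we prove in Appendix~\ref{sec:sketch}.

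\begin{proposition}\label{prop:sketch}
For each of these trees, the algorithm \sk\ reads the cells in order and stores $d\cdot\polylog d$ numbers. After cell $t-1$ it provides numbers $\hat f_k(t)$ for $0\le k\le h$, and $d\times O(h^3)$ matrices $Q_k(t),Q'_k(t)$ for $0\le k<h$. For fixed $k,t$ and a fixed set $J$ of rows, the estimates
\[
\hat f_k(t),\qquad \hat u_k(t)=\|Q_k(t)^TQ'_k(t)\|,\qquad \|Q_k(t)^T\Sigma_JQ'_k(t)\|
\]
are within a factor $4/3$ of $f_k(t)$, $\|U_k(t)\|$ and $\|A_JU_k(t)A_J^T\|$, respectively, each with probability at least $1-n^{-7}$.
\end{proposition}

Two facts make this proxy useful. The first controls the noise. Without the random signs we would be applying the lower triangular part of $H$, whose operator norm can be $\Theta(\log n)\|H\|_\op$. The next lemma has no such loss. Its proof begins with a form of Junge's noncommutative Doob inequality~\cite{Jun02}, which we derive in the manner of the pathwise scalar proof in~\cite{ABP13}.

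\begin{lemma}\label{lem:doob}
For every ordered binary tree, symmetric $H$ and PSD $X$, we have $\|\Phi_H(X)\|\le4\|H\|_\op^2\|X\|$.
\end{lemma}
\begin{proof}
We define a PSD matrix $X^c$ supported on the rows and columns of $c$, from the leaves up. Let $S_c=0$ at a leaf and $S_c=X^{c^-}+X^{c^+}$ otherwise. Let $D_c$ be the positive part of the symmetric matrix $X[c]-S_c$, and put $X^c=S_c+D_c$. Then $X^c-X[c]$ is the negative part of the same matrix, so
\[
X^c\succeq X[c]\qquad\text{and}\qquad\langle D_c,X^c\rangle=\langle D_c,X[c]\rangle=\langle D_c,X\rangle\ .
\]
Hence $\|X^c\|^2-\|S_c\|^2=2\langle D_c,X^c\rangle-\|D_c\|^2\le2\langle D_c,X\rangle$. At an internal node $\|S_c\|^2=\|X^{c^-}\|^2+\|X^{c^+}\|^2$, so these inequalities telescope. The matrix $X^*=\sum_cD_c$ at the root therefore satisfies $\|X^*\|^2\le2\langle X^*,X\rangle$, and $\|X^*\|\le2\|X\|$.

Apply the same construction to $Z=\Phi_H(X)$. The bilinear form $b(E,F)=\tr(EHFH)$ is nonnegative on pairs of PSD matrices, and hence monotone on them. Thus at every internal node
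\[
b(Z^c,X^c)\ge b(Z^{c^-},X^{c^-})+b(Z^{c^+},X^{c^+})+b(Z[c^+],X[c^-])\ .
\]
Telescoping again,
\[
\|Z\|^2=\sum_cb(Z[c^+],X[c^-])\le b(Z^*,X^*)\le4\|H\|_\op^2\|Z\|\,\|X\|\ ,
\]
which proves the lemma. \qed
\end{proof}

The second fact is that however the signal is distributed, one of our trees fits it.

\begin{lemma}\label{lem:trees}
Give each cell a mass in $[0,1]$, and call a node {\em heavy} if its mass is at least $x$. If the total mass exceeds $18xp(q+1)$ for an integer $p\ge1$, then one of the trees $\Tpre_\ell,\Tsuf_\ell$ has $p$ pairwise disjoint heavy nodes.
\end{lemma}
\begin{proof}
Suppose that none has, and consider the complete binary tree $\Tpre_1$. Its root is heavy. It has fewer than $p$ minimal heavy nodes, each of mass less than $2x$. The nodes with exactly one heavy child form fewer than $2p$ maximal vertical paths. Their light children are pairwise disjoint, and cover all the cells outside the minimal heavy nodes.

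A {\em piece} of length $\ell\in\{1,2,4,\ldots,h\}$ is a part of one such path that consists of nodes of heights $a+1,\ldots,a+\ell$, where $\ell$ divides $a$. Its {\em shadow} is the union of the light children of its nodes. The shadow is a node of height $a+\ell$ with one descendant of height $a$ removed. It is therefore the union of at most one node of $\Tpre_\ell$ and at most one node of $\Tsuf_\ell$.

Call a piece {\em large} if its shadow has mass at least $2x$. Pieces of equal length have disjoint shadows. So there are fewer than $2p$ large pieces of each length, and fewer than $2p(q+1)$ altogether.

No piece of length one is large, so the maximal non-large pieces partition the paths. Each of them is either a half of a large piece or a maximal piece of its path. A path has at most two maximal pieces of each length. Hence there are at most $8p(q+1)$ maximal non-large pieces, and the total mass is at most $16xp(q+1)+2xp$. This is a contradiction. \qed
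\end{proof}

\subsection{Semi-smooth algorithm for the top eigenvector}\label{sec:alg}
The algorithm appears in Fig.~\ref{alg:main}. It groups the cells into {\em epochs}, and in each epoch looks for a matrix $U_k(t)$ that is too large to be caused by noise. Such a matrix is handed to a {\em worker}, which uses it to choose the buckets for the power method. We call an epoch active if its first cell is active.

\begin{figure}[!ht]
\begin{framed}
\alg
\small

\smallskip\noindent For every $\theta$, form the cells as described above and do the following.
\begin{enumerate}
\item At the start of an epoch, number the coming cells $1,2,\ldots$ and start \sk\ for each of the $2(q+1)$ trees, with fresh randomness.
\item\label{step:test} When cell $t-1$ of the epoch is complete (we call this {\em time $t$}):
\begin{enumerate}
\item If $\hat u_k(t)>16(\hat f_k(t)+1)$ for some tree and some $k<h$, launch one worker with such a pair $(Q,Q')=(Q_k(t),Q'_k(t))$, and end the epoch.
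\item Otherwise, end the epoch if $\hat f_h(t)\ge\tau/2$ for some tree, or if $t=n$.
\end{enumerate}
\item A worker draws $z\sim\mathcal N(0,I_d)$ and groups the following cells into $h$ buckets. It closes its current bucket $J$ at the first cell boundary at which
\[
\hat g(J)=\|Q^T\Sigma_JQ'\|\,/\,\|Q^TQ'\|\ \ge132\ ,
\]
and then sets $z\leftarrow\Sigma_Jz$. After the last bucket it maintains $\Sigma_Fz$ and $z^T\Sigma_Fz$, where $F$ consists of all later rows.
\item Keep only the $M$ most recent workers. Delete a worker when the row at which it was launched expires.
\end{enumerate}
\noindent On a query, consider the workers, over all $\theta$, that have closed $h$ buckets and have $z^T\Sigma_Fz\ge1$. Output $\Sigma_Fz$ for the one that maximizes $\theta\,|\Sigma_Fz|^2/z^T\Sigma_Fz$.
\end{framed}
\vspace{-10pt}
\caption{A semi-smooth algorithm for the top eigenvector}\label{alg:main}
\end{figure}

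\begin{theorem}\label{thm:alg}
If $\lambda_1>0$ and $\lambda_1\ge2M\lambda_2$, then in exact arithmetic \alg\ outputs a vector $u$ with $\sin^2(u,v)\le8\lambda_2/\lambda_1$, except with probability $3/n$.
\end{theorem}

\begin{proof}
Work in the instance satisfying~\eqref{eq:scale}. The cells are determined by the stream. An epoch that contains an active cell starts at one of at most $2n$ fixed cells, and we may draw independent randomness for each of these starts in advance. Apply Proposition~\ref{prop:sketch} to all these starts, all trees, all $k,t$, and all intervals $J$ of complete active cells. This makes at most $n^6$ estimates, so except with probability $1/n$ all of them are accurate. We assume this event, and use only accuracy within a factor of~$2$. The test in Step~\ref{step:test}(a) then satisfies
\begin{equation}\label{eq:test}
\text{passed}\ \Rightarrow\ \|U_k(t)\|>4(f_k(t)+1),\qquad
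\text{failed}\ \Rightarrow\ \|U_k(t)\|\le64(f_k(t)+1)\ .
\end{equation}

We first show that no epoch consumes much of the signal, even if it began before the window.

\begin{lemma}\label{lem:growth}
At any time $t$ that an epoch reaches, its active cells before $t$ have total signal at most $\beta h$.
\end{lemma}
\begin{proof}
Let $I$ be the interval of these cells. We show that the epoch ends at time $t$ if $\mu(I)>18x(h+1)(q+1)$. This suffices, because one cell has signal at most $1$ and $18x(h+1)(q+1)+1\le\beta h$.

Give each cell of $I$ its signal as its mass, and give the other cells mass zero. By Lemma~\ref{lem:trees}, some tree has disjoint heavy nodes $C_0,\ldots,C_h$, listed from left to right. Let $c_i$ be the lowest common ancestor of $C_{i-1}$ and $C_i$, and put
\[
J_0=c_1^-,\qquad J_i=c_i^+\cap c_{i+1}^-\quad(1\le i<h),\qquad J_h=c_h^+\cap\{1,\ldots,t-1\}\ .
\]
Each $J_i$ contains $C_i\cap I$ and lies before $t$. For $i\ge1$, it lies to the right of $C_{i-1}$, which meets $I$. So for $i\ge1$ we have $J_i\subseteq I$ and $\mu(J_i)\ge x$.

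Write $K_c=P_{c^+}GP_{c^-}$. The matrix $X_h$ is a sum of PSD terms, one for each sequence of $h$ internal nodes. Keeping only the term of $c_1,\ldots,c_h$ gives $X_h[{<t}]\succeq EE^T$, where
\[
E=P_{J_h}K_{c_h}\cdots K_{c_1}A=P_{J_h}A\,\Sigma_{J_{h-1}}\cdots\Sigma_{J_0}\ .
\]
For the unit vector $y=P_{J_h}Av/\sqrt{\mu(J_h)}$ we have $E^Ty=\Sigma_{J_0}z$, where $z=\Sigma_{J_1}\cdots\Sigma_{J_h}v/\sqrt{\mu(J_h)}$. By Lemma~\ref{lem:cone}, $z\in\mathcal C$ and $|z|\ge(3x/4)^{h-1}$. The set $J_0$ may contain expired rows, but $\Sigma_{J_0}\succeq\Sigma_{C_0\cap I}$. The same lemma therefore gives
\[
|\Sigma_{J_0}z|\ge z^T\Sigma_{J_0}z/|z|\ge(x/4)|z|\ge(x/4)^h\ .
\]
Hence $f_h(t)\ge\tau$ and $\hat f_h(t)\ge\tau/2$, so the epoch ends. \qed
\end{proof}

In an active epoch, such growth cannot take place before the test is passed.

\begin{lemma}\label{lem:launch}
An active epoch can end only by launching a worker.
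\end{lemma}
\begin{proof}
Suppose that it ends at time $t$ by Step~\ref{step:test}(b). There are at most $n/2$ complete active cells, so $t<n$, and some tree has $\hat f_h(t)\ge\tau/2$. Fix this tree and regard the cells from $t$ on as empty. Write $G=ss^T+H$ with $s=Av$ and $\|H\|_\op\le1$. By~\eqref{eq:split},
\[
X_{k+1}\preceq2\Phi_H(X_k)+2\Phi_{ss^T}(X_k)\ .
\]
Let $\mu_j$ be the signal of cell $j$, and restrict this inequality to the cells before some $i\le t$. Lemma~\ref{lem:doob}, applied to these cells, gives $\|\Phi_H(X_k)[{<i}]\|\le4f_k(i)$. The trace of $\Phi_{ss^T}(X_k)[{<i}]$ is
\[
\sum_{j<i}\mu_j\sum_{c\,:\,j\in c^+}s^TX_k[c^-]s=\sum_{j<i}\mu_j\,v^TU_k(j)v\ .
\]
All the tests have failed, and $U_k(1)=0$. With $\bar f_k=f_k+1$, it follows from~\eqref{eq:test} that
\[
\bar f_{k+1}(i)\le8\bar f_k(i)+128\sum_{j<i}\mu_j\bar f_k(j)\ .
\]
Put $m(i)=\sum_{j<i}\mu_j$. Comparison with an integral gives $\sum_{j<i}\mu_je^{m(j)/\beta}\le\beta e^{m(i)/\beta}$. Also $\bar f_0(i)\le\tr G[{<i}]+1\le n$. By induction on $k$,
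\[
\bar f_k(i)\le n\,(8+128\beta)^k\,e^{m(i)/\beta}\ .
\]
Lemma~\ref{lem:growth} gives $m(t)\le\beta h$. By the choice of $x$,
\[
f_h(t)\le(2e\cdot136\beta)^h\le(740\beta)^h\le(x^2/32)^h=2^{-h}\tau\ ,
\]
which contradicts $\hat f_h(t)\ge\tau/2$. \qed
\end{proof}

Next we show that the norm measured by the worker is a proxy for the signal.

\begin{lemma}\label{lem:buckets}
If an active epoch launches a worker, then the epoch has signal greater than~$3$. Every closed bucket of this worker has signal at least $16$, and none of its buckets, closed or open, has signal above $5000$.
\end{lemma}
\begin{proof}
Let $U=U_k(t)$ and $f=f_k(t)$ be the pair that passed the test, and let $E$ be the set of rows of the epoch. By~\eqref{eq:proxy}, $U=A_E^T\bar XA_E$, where $\bar X$ consists of disjoint diagonal blocks of $X_k[{<t}]$. Thus $\|\bar X\|\le f$, and~\eqref{eq:test} gives $4f<\|U\|\le(\mu(E)+1)f$. So $\mu(E)>3$. Moreover,
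\[
\|\Pi U\Pi\|=\|B_E^T\bar XB_E\|\le f<\|U\|/4\ .
\]
Rescale $U$ so that $\|U\|=1$, and let $\sigma=v^TUv\le1$. By~\eqref{eq:split}, $U\preceq2\sigma vv^T+2\Pi U\Pi$, so $\sigma\ge1/4$.

For $J\subseteq W$ put $g(J)=\|A_JUA_J^T\|$, and note that $\|B_JUB_J^T\|\le1/4$. Applying~\eqref{eq:split} to $A_J=s_Jv^T+B_J$ and to $s_Jv^T=A_J-B_J$ gives
\[
g(J)\le2\mu(J)+\tfrac12\qquad\text{and}\qquad\mu(J)\le8g(J)+2\ .
\]
At cell boundaries $\hat g(J)$ is within a factor $4$ of $g(J)$. When a bucket closes, $g\ge33$, so $\mu\ge16$. At a boundary where it stays open, $g<528$, so $\mu<4226$. One more cell adds at most~$1$. \qed
\end{proof}

We now follow the window from its beginning. The active rows before the first active cell have signal at most $1$. By Lemma~\ref{lem:growth} and $\lambda_1\ge6\beta h$, both the epoch containing that cell and the next epoch end before the query. The latter is active, so it launches a worker by Lemma~\ref{lem:launch}.

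All later workers come from disjoint active epochs of signal above $3$. There are fewer than $2M/3$ of them, so our worker is never deleted. By Lemma~\ref{lem:buckets} it closes all its buckets, and by then the signal consumed is at most
\[
1+2\beta h+5000h\le3\beta h\le\lambda_1/2\ .
\]
Thus $\mu(F)\ge\lambda_1/2$.

Let $J_1,\ldots,J_h$ be its buckets and $\Lambda=\Sigma_{J_h}\cdots\Sigma_{J_1}$. Let $\sigma_1\ge\sigma_2$ be the top singular values of $\Lambda$, and let $r$ be a top right singular vector. The product of the top two singular values is submultiplicative, and Lemma~\ref{lem:cone} gives $\sigma_1\ge|\Lambda v|\ge\prod_i\frac34\mu(J_i)\ge12^h$. Therefore
\[
\frac{\sigma_2}{|\Lambda v|}\le\frac{\sigma_1\sigma_2}{|\Lambda v|^2}\le\prod_{i=1}^h\frac{\mu(J_i)+1}{(\frac34\mu(J_i))^2}\le8^{-h}=n^{-3}\ .
\]
The worker's initial Gaussian vector $z_0$ is independent of $\Lambda$. Except with probability $2/n$, we have $|z_0|\le n$ and $|\langle z_0,r\rangle|\ge1/n$. Then $z=\Lambda z_0$ satisfies $|z|\ge\sigma_1/n\ge1$, and
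\[
\sin(z,\Lambda v)=\frac{|\Lambda z_0\wedge\Lambda v|}{|z|\,|\Lambda v|}\le\frac{\sigma_1\sigma_2\,n}{(\sigma_1/n)\,|\Lambda v|}\le\frac1n\ .
\]
By Lemma~\ref{lem:cone}, the angle between $\Lambda v$ and $v$ has tangent at most $5/12$. So $z$ or $-z$ lies in $\mathcal C$. One more use of that lemma, with the Cauchy--Schwarz inequality, gives
\[
\frac{|\Sigma_Fz|^2}{z^T\Sigma_Fz}\ge\frac{z^T\Sigma_Fz}{|z|^2}\ge\tfrac9{32}\mu(F)\ge\tfrac9{64}\lambda_1>\lambda_1/8\ .
\]
In particular $z^T\Sigma_Fz>M/8$, so this worker is considered at the query.

Finally, return to the original units. In every instance, the set $F$ of a surviving worker consists of active rows, and the query selects the largest score. That score exceeds $\lambda_1/8$, so Lemma~\ref{lem:score} proves the theorem. \qed
\end{proof}

\smallskip\noindent\textbf{Memory Usage.}
There are $O(\log(dN\Delta))$ instances. Each runs $2(q+1)$ copies of \sk\ and at most $M$ workers. A worker stores $Q$, $Q'$, $Q^T\Sigma_JQ'$ and two vectors, and updates them row by row. An input row is split into $O(M)$ pieces. Hence the number of stored values and the number of operations per row are both $d\cdot\polylog(d)\cdot\log(dN\Delta)$.

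We also bound the precision. A split row enters the computation only as $\alpha aa^T$ with $\alpha$ rational, so the cells can be found exactly. A query depends on the accuracy of $n^{O(1)}$ Gaussian variables in the instance~\eqref{eq:scale}. Truncating all Gaussians at absolute value $n$ changes one of these with probability less than $1/n$. The stored values are then built from sums of $(dN\Delta)^{O(1)}$ products, nested to depth $O(h)$ and of total degree $O(h)$. So their magnitudes, and the amplification of rounding errors, are at most $(dN\Delta)^{O(h)}$.

All our comparisons tolerate a small constant additive error, because the proof uses a factor of $2$ where Proposition~\ref{prop:sketch} gives $4/3$. The denominators of $\hat g$ and of the scores are at least $1$, and Lemma~\ref{lem:score} applies to whichever vector $z$ is actually stored. Thus $O(h\log(dN\Delta))$ bits per value suffice, at the cost of an additive $d^{-10}$ in the error. The failure probability is at most $4/n\le1/d$. This proves Theorem~\ref{thm:main}.

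\section{A Logarithmic Spectral Ratio is Necessary}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}; the parameters of Section~\ref{sec:upper} are no longer in use. The hard stream traverses a tree of nested random subspaces, all containing $v$. Entering a subspace tells the algorithm nothing about the position of $v$ inside it. On leaving, the algorithm cannot remember the subspace, and we show that its knowledge of $v$ has then grown by only a constant factor.

\subsection{Preliminaries}
We need to know that a small subset of the sphere stays small in a random subspace. The next lemma is a crude large-deviation relative of the sampling theorem of Klartag and Regev~\cite{KR11}. For a function $\psi$, let $\psi_H$ denote its mean over the unit sphere of the subspace $H$. All functions are assumed measurable.

\begin{lemma}\label{lem:sample}
Let $\psi$ map the unit sphere of $\mathbb R^{8k}$ to $[0,1]$ and have mean at most $\gamma\le1$. Let $H$ be a uniformly random subspace of dimension $k$. For every integer $1\le r\le k/4$,
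\[
\E\,(\psi_H)^r\le e^{r^2}\gamma^{r/15}\ .
\]
\end{lemma}
\begin{proof}
Draw $H$, and then independent uniform unit vectors $y_1,\ldots,y_r$ in $H$. The left side equals $\E\prod_i\psi(y_i)$. It suffices to prove, for $0\le i<r$, that
\begin{equation}\label{eq:onestep}
\E\,[\psi(y_{i+1})\mid y_1,\ldots,y_i]\le3^i\gamma^{1/15}\ .
\end{equation}
For $i=0$ this holds because $y_1$ is uniform on the whole sphere.

For $i\ge1$, let $\xi$ be the squared length of the projection of $y_{i+1}$ on the span of $y_1,\ldots,y_i$. Given $y_1,\ldots,y_i$, it has the law $\mathrm{Beta}(\frac i2,\frac{k-i}2)$. By rotation invariance, the directions of the projection and of the orthogonal component are uniform, and independent of each other and of $\xi$. A uniform unit vector of $\mathbb R^{8k}$ has the same description with $8k$ in place of $k$. Write $b(a)=\mathrm B(\frac i2,\frac{a-i}2)$, where $\mathrm B$ is the beta function. The conditional density of $y_{i+1}$ with respect to the uniform measure is then
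\[
\varrho=\frac{b(8k)}{b(k)}\,(1-\xi)^{-7k/2}\ .
\]
Under the uniform measure, since $b$ is decreasing,
\[
\E\,\varrho^{15/14}=\Big(\frac{b(8k)}{b(k)}\Big)^{15/14}\,\frac{b(k/2)}{b(8k)}\le\frac{b(k/2)}{b(k)}\ .
\]
Now $b(a)=\int_0^\infty(1-e^{-s})^{i/2-1}e^{-(a-i)s/2}\,ds$. In the integral for $b(k/2)$, replace $s$ by $\kappa s$, where $\kappa=(k-i)/(k/2-i)\in[1,3]$. Since $1\le(1-e^{-\kappa s})/(1-e^{-s})\le\kappa$, we get $b(k/2)\le\kappa^{\max(i/2,1)}b(k)\le3^ib(k)$. H\"older's inequality with exponents $15$ and $15/14$ gives~\eqref{eq:onestep}. \qed
\end{proof}

We also use the standard bound on spherical caps: for a uniform unit vector $y\in\mathbb R^k$ and a fixed $u$ with $|u|\le1$,
\begin{equation}\label{eq:cap}
\Pr[\,|\langle u,y\rangle|\ge\epsilon\,]\le2e^{-k\epsilon^2/2}\ .
\end{equation}

\subsection{A hard distribution}
Let $p$ be a power of two with $p^3\le d$, and put $m=\lfloor d/p^3\rfloor$. Take a complete binary tree with $p$ leaves. A node of height $j$ will carry a subspace of dimension $8^jm$. The root carries a fixed subspace of $\mathbb R^d$ of dimension $p^3m\ge d/2$, and $y$ is a uniform unit vector in it. Going down the tree, each child independently receives a uniformly random subspace of its parent's subspace, among those that contain $y$.

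The stream visits the leaves from left to right. At each leaf it lists an orthonormal basis of the leaf's subspace, chosen as a function of that subspace. It has $pm\le d$ rows.

\begin{proposition}\label{prop:gap}
The covariance matrix of this stream is $p\,yy^T+\Sigma^\perp$, where $\Sigma^\perp$ is PSD and $\Sigma^\perp y=0$. For an absolute constant $C_1$, we have $\|\Sigma^\perp\|_\op\le C_1$ except with probability $pe^{-m}$.
\end{proposition}
\begin{proof}
Each leaf contributes $yy^T$ plus a projection orthogonal to $y$. At a node of height $j\ge1$ with subspace $H$, let $\Sigma'$ and $\Sigma''$ be the sums of these projections under its two children. Let $P'$ and $P''$ project onto their ranges, which have dimension at most $k=2^{j-1}m$.

Given $y$ and $H$, the two ranges are independent, and their laws are invariant under rotations of $H\cap y^\perp$. Take a $\frac14$-net of size at most $9^k$ on the unit sphere of each. By~\eqref{eq:cap} and a union bound, except with probability $e^{-m}$,
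\[
\|P'P''\|_\op\le C_0\sqrt{2^jm/(8^jm)}=C_02^{-j}
\]
for an absolute constant $C_0$. Since $\|P'+P''\|_\op\le1+\|P'P''\|_\op$, it follows that
\[
\|\Sigma'+\Sigma''\|_\op\le(1+C_02^{-j})\max(\|\Sigma'\|_\op,\|\Sigma''\|_\op)\ .
\]
Take a union bound over the nodes, and multiply over the heights. This gives the claim with $C_1=e^{C_0}$. \qed
\end{proof}

\begin{theorem}\label{thm:blind}
Let $p\ge16$ and $r=\lfloor d/2^{11p}\rfloor\ge1$. Suppose that a deterministic algorithm with at most $e^{r^2}$ memory states reads the above stream and outputs a unit vector $u$. Then
\[
\Pr[\langle u,y\rangle^2\ge1/200]\le e^{-3r}+2p\,e^{-r^2}\ .
\]
\end{theorem}
\begin{proof}
Follow a depth-first traversal of the tree. At a given moment, let $\omega$ be the memory state, $H$ the subspace of the current node, and $\mathcal H$ the list of subspaces on the path from the root to that node. By rotation invariance, $\mathcal H$ is a uniformly random chain of subspaces, and given $\mathcal H$ the vector $y$ is uniform on the sphere of $H$.

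A {\em test of size $\gamma$} is a function $\psi(\omega,\mathcal H,y)\in[0,1]$ such that $\psi(\omega,\mathcal H,\cdot)_H\le\gamma$ for every state $\omega$ and every $\mathcal H$. Its {\em value} is its expectation at the current moment. Put $\gamma_j=\exp(-3r\cdot30^j)$. We claim that after $j$ upward moves, every test of size $\gamma_j$ has value at most $\gamma_0+je^{-r^2}$. This holds at the start, when $\omega$ is fixed. There are three kinds of steps.

\smallskip\noindent{\em Moving down.}
Let $H'$ be the child's subspace and $\psi'$ a test at the child. Define $\psi(\omega,\mathcal H,y)$ by averaging $\psi'$ over all $H'$ with $y\in H'\subseteq H$. Choosing $y$ and then $H'$ gives the same pair distribution as choosing $H'$ and then $y$, so $\psi$ is a test of the same size. Given $(\mathcal H,y)$, the subspace $H'$ is independent of $\omega$. So the two tests have the same value.

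\smallskip\noindent{\em Reading a leaf.}
The new state is a function of the old state and $H$. Composing a test with this function gives a test of the same size and value at the previous moment.

\smallskip\noindent{\em Moving up.}
Let $\psi$ be a test of size $\gamma_{j+1}=\gamma_j^{30}$ at the parent, whose list is $\mathcal H$. Call the child's subspace $H'$ {\em typical} if $\psi(\omega,\mathcal H,\cdot)_{H'}\le\gamma_j$ for every state $\omega$. Given $\mathcal H$, the subspace $H'$ is uniform, and $r\le m/4$. By Lemma~\ref{lem:sample}, Markov's inequality and a union bound over the states, $H'$ is atypical with probability at most
\[
e^{r^2}\cdot e^{r^2}\gamma_j^{2r}/\gamma_j^r\le e^{-r^2}\ .
\]
The product of $\psi$ and the indicator that $H'$ is typical is a test of size $\gamma_j$ at the child. The value of $\psi$ exceeds its value by at most $e^{-r^2}$. This proves the claim.

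\smallskip
The traversal ends at the root after $j<2p$ upward moves. Since $30^2\le2^{10}$, we have $\gamma_j\ge\exp(-3d/2^p)\ge e^{-d/1000}$. The output $u$ is a function of the final state. By~\eqref{eq:cap}, the indicator of $\langle u,y\rangle^2\ge1/200$ is a test of size $2e^{-d/800}\le\gamma_j$, so the claim applies to it. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $p$ be the least power of two with $p\ge16(C_1+1)R$. If $c$ is small enough, then $r=\lfloor d/2^{11p}\rfloor\ge\sqrt d$.

Multiply the rows of the hard stream by $d^4$ and round them to integers. After scaling back, this changes the covariance matrix by at most $1/d$ in operator norm. By Proposition~\ref{prop:gap} and the perturbation bounds of Weyl and Davis--Kahan, with probability $1-o(1)$ the rounded stream has spectral ratio at least $(p-1)/(C_1+1)\ge R$, and its top eigenvector makes an angle $O(1/d)$ with $\pm y$.

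A correct algorithm therefore outputs, after normalization, a unit vector with $\langle u,y\rangle^2\ge1/200$ with probability $0.1-o(1)$. Fix its random bits so that this remains true, and regard the rounding as part of the algorithm. By Theorem~\ref{thm:blind} it has more than $e^{r^2}$ states, so it uses $\Omega(r^2)=d^2/2^{O(R)}$ bits. \qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Finding the top eigenvector of an arbitrarily ordered stream in near-linear memory requires a spectral ratio of order $\log d$, and is possible with a ratio of order $\log d\,(\log\log d)^2$. The lower bound needs no expiration and the algorithm tolerates it. Hence, up to this small factor, the insertion-only and sliding window models have the same threshold.

One factor of $\log\log d$ comes from the number of trees in Lemma~\ref{lem:trees}. The other arises because Lemma~\ref{lem:launch} charges for all the signal of an epoch, including the part outside the heavy nodes. We do not know whether either factor is necessary.

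\appendix
\section*{Appendix}

\section{The \sk\ Algorithm}\label{sec:sketch}
Here we prove Proposition~\ref{prop:sketch}. The construction composes Gaussian dimension reductions. It estimates a Frobenius norm from two independent copies, in the spirit of the bilinear sketches for Schatten norms in~\cite{LNW14}.

Let $w=2^{10}(h+1)^3$. Let $\Gamma$ and $\Gamma_{k,c}$, for $0\le k<h$ and internal nodes $c$, be matrices with independent $\mathcal N(0,1/w)$ entries, of sizes $d\times w$ and $w\times w$ respectively. With $K_c=P_{c^+}GP_{c^-}$, define
\[
Y_0=A\Gamma,\qquad Y_{k+1}=\sum_cK_cY_k\Gamma_{k,c},\qquad Q_k(t)=\sum_{c\,:\,t\in c^+}A^TP_{c^-}Y_k\Gamma_{k,c}\ .
\]
Define $Y'_k$ and $Q'_k(t)$ in the same way with independent randomness, and put
\[
\hat f_k(t)=\|Y_k^TP_{\{1,\ldots,t-1\}}Y'_k\|\ .
\]

\begin{lemma}
For the trees $\Tpre_\ell$ and $\Tsuf_\ell$, these quantities can be maintained with $d\cdot\polylog d$ numbers and as many operations per row.
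\end{lemma}
\begin{proof}
The matrices $Y_k$ are not stored. For a row $a$ of cell $t$, the corresponding row of $Y_0$ is $a^T\Gamma$, and that of $Y_{k+1}$ is $a^TQ_k(t)$. So the $w\times w$ matrix defining $\hat f_k$ can be accumulated row by row. The same holds for $Z_k(J)=A^TP_JY_k$ as an interval $J$ grows.

Consider the $h/\ell$ proper ancestors of cell $t$ in the $2^\ell$-ary tree. Suppose that one of them has children $C_1,C_2,\ldots$, with $t\in C_j$. If $j=1$, it contributes nothing to $Q_k(t)$. Otherwise its contribution is
\[
Z_k(C_1\cup\dots\cup C_{j-1})\,\Gamma_{k,\,C_1\cup\dots\cup C_j}\quad\text{in }\Tpre_\ell,
\qquad
\sum_{i<j}Z_k(C_i)\,\Gamma_{k,\,C_i\cup\dots\cup C_{2^\ell}}\quad\text{in }\Tsuf_\ell\ .
\]
In both cases one accumulator and one stored contribution suffice for each ancestor and each $k$. The matrix $\Gamma_{k,c}$ is drawn when $c^-$ is complete, used once, and discarded. \qed
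\end{proof}

\begin{lemma}
Each estimate in Proposition~\ref{prop:sketch} is within a factor $4/3$ of its target, except with probability $n^{-7}$.
\end{lemma}
\begin{proof}
Let $\epsilon=1/(4(h+1))$. Multiply a fixed matrix on the right by a matrix with $w$ columns and independent $\mathcal N(0,1/w)$ entries. Its squared Frobenius norm is then multiplied by a convex combination of $\chi_w^2/w$ variables. By the Chernoff bound, this factor lies in $[1-\epsilon,1+\epsilon]$ except with probability $2e^{-w\epsilon^2/8}$.

For a fixed matrix $E$, the product $EY_{k+1}$ is the block row $(EK_cY_k)_c$ times such a Gaussian matrix, which is independent of $Y_k$. So $\|EY_{k+1}\|^2$ is within $1\pm\epsilon$ of $\sum_c\|EK_cY_k\|^2=\|E'Y_k\|^2$, where $E'$ is the block column $(EK_c)_c$. Also $\tr(E'X_kE'^T)=\tr(EX_{k+1}E^T)$. By induction, $\|EY_k\|^2$ is within $(1\pm\epsilon)^{k+1}$ of $\tr(EX_kE^T)$. In the same way, $\|EQ_k(t)\|^2$ is within $(1\pm\epsilon)^{k+2}$ of $\tr(EU_k(t)E^T)$.

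Let $(V,D)$ be one of the pairs
\[
(P_{\{1,\ldots,t-1\}}Y_k,\ X_k[{<t}]),\qquad(Q_k(t),\ U_k(t)),\qquad(A_JQ_k(t),\ A_JU_k(t)A_J^T),
\]
and let $V'$ be the independent copy of $V$. Conditioning on $V'$ and taking $E=V'^T$ shows that $\|V'^TV\|^2$ is within $(1\pm\epsilon)^{h+1}$ of $\|D^{1/2}V'\|^2$. Taking $E=D^{1/2}$ shows that the latter is within $(1\pm\epsilon)^{h+1}$ of $\|D\|^2$. Hence
\[
\tfrac34\|D\|\le\|V^TV'\|\le e^{1/4}\|D\|\le\tfrac43\|D\|\ .
\]
The failure probability is at most $4(h+1)e^{-8(h+1)}\le n^{-7}$. \qed
\end{proof}

\end{document}
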